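# The Archimedean tropical hypersurface lies within $\log(t-k)+o(1)$ of the amoeba

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a complex Laurent polynomial with $t$ terms and a $k$-dimensional Newton polytope. We show that the largest possible distance from a point of its Archimedean tropical hypersurface to its amoeba is $\log(t-k)+o(1)$ as $t-k\to\infty$, uniformly in the degree and the dimension. Earlier upper bounds were at least linear in $t$. This proves a conjecture of Anthony, Grant, Gritzmann and Rojas in an asymptotically exact form. We also give explicit logarithmic bounds, valid for all $t$, for polynomials and for exponential sums.

## 1. Introduction

Let $f=\sum_{a\in A}c_ax^a$, where $A\subset\mathbb Z^n$ has $t\ge2$ elements and all $c_a\in\mathbb C^*$. Let $k=\dim\operatorname{conv}A$, and define

$$\operatorname{Amoeba}(f)=\{(\log|x_1|,\dots,\log|x_n|): x\in(\mathbb C^*)^n,\ f(x)=0\},$$

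$$\operatorname{Trop}(f)=\{v\in\mathbb R^n:\ \max_a|c_a|e^{a\cdot v}\text{ is attained at least twice}\}.$$

Let $\rho(t,k)$ be the supremum of the Euclidean distance from $v$ to $\operatorname{Amoeba}(f)$, over all $n$, all such $f$, and all $v\in\operatorname{Trop}(f)$.

### Previous results

Avendaño, Kogan, Nisse and Rojas [AKNR] proved that every point of $\operatorname{Amoeba}(f)$ is within $\log(t-1)$ of $\operatorname{Trop}(f)$, and that this is sharp. Forsgård [F] gave bounds in the same direction that depend only on $n$.

In the other direction, [AKNR] proved
$$\log(t-k)\le\rho(t,k)\le\varepsilon_{k,t},$$
where $\varepsilon_{1,t}=t\log9-\log\frac{81}2$, $\ \varepsilon_{2,t}=\sqrt2\,(t-2)\varepsilon_{1,t}$, and $\varepsilon_{k,t}=\sqrt k\,\lceil t(t-1)/4\rceil\varepsilon_{1,t}$ for $k\ge3$. The lower bound comes from $(1+x_1)^{t-k}+x_2+\dots+x_k$. They left the optimal bound as an open problem.

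Anthony, Grant, Gritzmann and Rojas [AGGR, §1] state the bound $(2t-3)\log(t-1)$ for the Hausdorff distance between the two sets. They attribute it to [AKNR], although it is not in the current version of that paper. They conjecture that $O(\log t)$ is possible.

For exponential sums whose real frequencies have minimal spacing $\delta$, Ergür, Paouris and Rojas [EPR, Theorem 1.10] proved the bound $\sqrt{ek}\,t^2\varepsilon_{1,t}/\delta$. I know of no better bounds in terms of $t$ and $k$.

### New results

**Theorem 1.** There is a bounded sequence $\eta_m\to0$ such that, for all $t>k\ge1$,
$$\log(t-k)\le\rho(t,k)\le\log(t-k)+\eta_{t-k}.$$

Together with the bound $\log(t-1)$ of [AKNR], this gives a sharp form of the conjecture.

**Corollary.** The supremum, over all $t$-nomials in any number of variables, of the Hausdorff distance between $\operatorname{Amoeba}(f)$ and $\operatorname{Trop}(f)$ is $\log(t-1)+o(1)$ as $t\to\infty$.

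The next bound is explicit and needs a change in only one coordinate. For every $t\ge4$ it is smaller than both $\varepsilon_{k,t}$ and $(2t-3)\log(t-1)$.

**Theorem 2.** Let $v\in\operatorname{Trop}(f)$. Choose $j$ such that two terms of maximal size at $v$ have different degrees in $x_j$. Then $v+se_j\in\operatorname{Amoeba}(f)$ for some real $s$ with $|s|\le2\log(t-k)+\log12$.

**Theorem 3.** Let $F(z)=\sum_{\lambda\in\Lambda}c_\lambda e^{\lambda\cdot z}$ with $c_\lambda\in\mathbb C^*$, where $\Lambda\subset\mathbb R^n$ has $t\ge2$ elements, affine dimension $k$ and minimal spacing $\delta$. Define $\operatorname{Trop}(F)$ as above. Every point of $\operatorname{Trop}(F)$ has distance at most
$$\frac{2\log(t-k)+\log23}{\delta}$$
from $\{\operatorname{Re}z:F(z)=0\}$.

The example $(1+e^{\delta z})^{t-1}$ shows that the order $(\log t)/\delta$ is optimal. I do not decide whether $\rho(t,k)=\log(t-k)$ exactly, and the proof gives no rate for $\eta_m$.

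The method is to write $f=x^\nu e^g$ away from the amoeba. Sparsity bounds the Laurent coefficients of $g$ through the Mahler measure. Differentiating $e^g$ then shows that the term with exponent $\nu$ is the unique largest one.

### Notation

$\mathbb E$, $\mathbb P$ and $\|\cdot\|_2$ refer to Haar probability measure on the unit torus $\mathbb T^n$. For a nonzero Laurent polynomial $P$:

- $h(P)$ is the largest modulus of a coefficient.
- $M(P)=\exp\mathbb E\log|P|$ is the Mahler measure.
- $L_P(\alpha)=\mathbb E(x^{-\alpha}\log|P|)$ is a Fourier coefficient of $\log|P|$.
- $P[A']$ is the sum of the terms of $P$ with exponent in $A'$.
- $P_v(x)=P(e^{v_1}x_1,\dots,e^{v_n}x_n)$.

For $w\in\mathbb Z^n$, write $xz^w=(x_1z^{w_1},\dots,x_nz^{w_n})$. Put
$$\operatorname{null}(A)=|A|-\operatorname{rank}\{(1,a):a\in A\},$$
so that $t-k=\operatorname{null}(A)+1$. Nullity is monotone under inclusion. Since rank is submodular,
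$$\operatorname{null}(A')+\operatorname{null}(A'')\le\operatorname{null}(A'\cup A'')+\operatorname{null}(A'\cap A'').\tag{1}$$

The letter $C$ denotes absolute constants, and $C_\varepsilon$, $C_\sigma$ denote constants depending only on the subscript. Their values may change from line to line.

## 2. Sparse polynomials on the torus

**Lemma 4.** Let $p$ be a univariate Laurent polynomial with at most $N+1$ terms, where $N\ge1$. Let $c\neq0$ be one of its coefficients.

(a) $M(p)\ge2^{1-N}|c|$.

(b) $\mathbb E|p/c|^{-s}\le4^{Ns}$ for $0<s\le1/(2N)$.

(c) If $c$ is the coefficient of lowest degree, then $|L_p(l)|\le N/2+\log(M(p)/|c|)$ for all $l\ne0$.

*Proof.* Part (a) is due to Dobrowolski and Smyth [DS, Theorem 1]. For (b) and (c) we make their induction pointwise, using the classical device of reflecting zeros in the unit circle.

Call a rational function $Q$ *admissible* if it is holomorphic in the open unit disc, $\operatorname{Re}Q>1/2$ there, and $Q(0)=1$.

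Suppose $p$ is not a monomial. After multiplying by a power of $z$, it is a polynomial of degree $d\geq 1$ with $p(0)\ne0$. Put $p_2=zp'/d$ and $p_1=p-p_2$. Both have fewer terms than $p$. Summing over the zeros $\zeta$ of $p$,
$$\frac{p_1}p=\frac1d\sum_\zeta\frac1{1-z/\zeta},\qquad \frac{p_2}p=1-\frac{p_1}p.$$
Define $Q$ by the same average, with each $\zeta$ of modulus less than $1$ replaced by $1/\bar\zeta$. Then $Q$ is admissible. For $|z|=1$, a summand $\frac12+\xi+i\xi'$ of $p_1/p$, with $\xi,\xi'$ real, corresponds to the summand $\frac12+|\xi|+i\xi'$ of $Q$. Hence $|p_1|,|p_2|\le|Qp|$ almost everywhere on $\mathbb T$.

One of $p_1,p_2$ has a coefficient of modulus at least $|c|/2$, and $p_1$ keeps the lowest coefficient of $p$. By induction there are admissible $Q_1,\dots,Q_N$, some possibly equal to $1$, with
$$|p|\,|Q_1\cdots Q_N|\ge\kappa|c|\quad\text{a.e. on }\mathbb T.\tag{2}$$
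Here $\kappa=2^{-N}$ in general, and we can take $\kappa=1$ if $c$ is the lowest coefficient.

An admissible $Q$ satisfies $|Q|^{1/2}\le\sqrt2\operatorname{Re}(Q^{1/2})$. The mean value property and Fatou's lemma give $\mathbb E|Q|^{1/2}\le\sqrt2$. Now (b) follows from (2) and Hölder's inequality.

For (c), we use Rogosinski's theorem [D, Theorem 6.4]. It says that if $\varphi$ is convex univalent on the disc, and $\omega$ is a holomorphic self-map of the disc fixing $0$, then all nonconstant Taylor coefficients of $\varphi\circ\omega$ have modulus at most $|\varphi'(0)|$.

Take $\varphi(z)=\log(1+z)$ and $\omega=1/Q-1$, so that $\varphi\circ\omega=-\log Q$. It follows that $\log|Q|$ has mean $0$ on $\mathbb T$, and that its Fourier coefficients have modulus at most $1/2$. By (2), the function
$$\log|p/c|+\sum_j\log|Q_j|$$
is nonnegative. Its Fourier coefficients are therefore bounded by its mean, which is $\log(M(p)/|c|)$. This proves (c). ∎

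In several variables, the nullity takes the place of the number of terms.

**Lemma 5.** Let $P$ have support $A$, and put $m=\operatorname{null}(A)+1$. Then

(a) $M(P)\ge2^{1-m}h(P)$;

(b) $\mathbb P\{|P|\le e^{-\lambda}h(P)\}\le4e^{-\lambda/(2m)}$ for all $\lambda\ge0$.

*Proof.* Let $a$ be the exponent of a largest coefficient, and put $s=1/(2m)$. Suppose that $w\in\mathbb Z^n$, viewed as a linear form, takes $N+1$ values on $A$, where $1\le N\le m$. Let $A'=\{b\in A:w\cdot b=w\cdot a\}$. Then $P[A'](x)$ is a coefficient of $z\mapsto P(xz^w)$. Applying Lemma 4 and averaging over $x$ gives
$$M(P)\ge2^{1-N}M(P[A']),\qquad \mathbb E|P|^{-s}\le4^{Ns}\,\mathbb E|P[A']|^{-s}.\tag{3}$$

Suppose $\operatorname{null}(A)>0$. Choose an affine basis $B\subset A$ containing $a$, and a point $b\in A\setminus B$. The barycentric coordinate of $b$ at some $b'\in B\setminus\{a\}$ is nonzero. Choose $w$ constant on $B\setminus\{b'\}$ but not on $B$.

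Then $r=|A\setminus A'|\ge2$, since $b,b'\notin A'$. The nullity drops by $d=r-1\ge1$ in passing to $A'$. Since $N\le r\le m$, (3) applies, with $N-1\le d$ and $N\le2d$.

Repeat this step, with the same $s$, until the support is affinely independent. At most one further step, with $N=1$, reduces the support to $\{a\}$. Over all steps, $\sum(N-1)\le m-1$ and $\sum N\le2m$. This gives (a) and $\mathbb E|P/h(P)|^{-s}\le4$. Markov's inequality gives (b). ∎

The next lemma supplies the exact constant in Theorem 1.

**Lemma 6.** Let $P$ have support $A\subset\{a_1\ge0\}$, and suppose $A_0=A\cap\{a_1=0\}$ is nonempty. Put $q=\operatorname{null}(A)-\operatorname{null}(A_0)$. Then $M(P)\ge M(P[A_0])$, and
$$|L_P(e_1)|\le\frac{q+1}2+\log\frac{M(P)}{M(P[A_0])}.$$

*Proof.* The first assertion follows from Jensen's formula in $x_1$.

If $e_1$ is not parallel to the affine hull of $A$, some $w\in\mathbb Z^n$ with $w_1\ne0$ is constant on $A$. Then $|P|$ is invariant under $x\mapsto xz^w$ for $z\in\mathbb T$, so $L_P(e_1)=0$.

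Otherwise $\operatorname{conv}A_0$ is a proper face of $\operatorname{conv}A$, and $e_1$ is not parallel to it. The affine hull of a proper face is the intersection of the affine hulls of the facets containing it. So $e_1$ is not parallel to some facet containing $A_0$. Let $A'$ be the part of $A$ in this facet, and let $w$ be an integral inner normal. Then $w_1\ne0$, and
$$|A\setminus A'|=\operatorname{null}(A)-\operatorname{null}(A')+1\le q+1.$$

For almost every $x\in\mathbb T^n$, the polynomial $p_x(z)=P(xz^w)$ has at most $q+2$ terms and lowest coefficient $P[A'](x)$. By invariance of Haar measure,
$$L_P(e_1)=\mathbb E_x\big(x_1^{-1}L_{p_x}(w_1)\big).$$
Lemma 4(c) bounds its modulus by $(q+1)/2+\log(M(P)/M(P[A']))$. Finally, $M(P[A'])\ge M(P[A_0])$ by the first assertion. ∎

**Lemma 7.** Suppose $P=\sum_{a\in A}c_ax^a$ has support $A$ and no zero on $\mathbb T^n$. Put $m=\operatorname{null}(A)+1$, and let $S$ be the sum of the $m$ largest $|c_a|$. Then $\sum_a|c_a|\le4S$.

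*Proof.* Choose an affine basis $B\subset A$ containing the exponent of a largest coefficient. Put $h=h(P)$ and $W=\sum_{a\notin B}|c_a|$. Since $|A\setminus B|=m-1$, we have $h+W\le S$.

Distribute the points of $B$, with weights $|c_a|$, among three classes, always adding to a currently lightest class. After relabelling, the total weights satisfy $S_1\le S_2\le S_3\le S_1+h$.

The vectors $(1,a)$, $a\in B$, are linearly independent. So we can prescribe the phases of the corresponding terms of $e^{i\phi}P(e^{i\theta})$. In particular, there are real affine functions $\phi,\theta$ of $(y,y')$ such that
$$e^{i\phi}P(e^{i\theta})=S_1e^{iy}+S_2e^{-iy}-S_3e^{iy'}+r(y,y'),\qquad|r|\le W.$$

Suppose $S_1+S_2-S_3\ge W$, which also gives $S_1\ge W$. Consider the rectangle $[0,\pi]\times[-\frac\pi2,\frac\pi2]$. The real part of the expression above is nonnegative for $y=0$ and nonpositive for $y=\pi$. Its imaginary part is nonnegative for $y'=-\frac\pi2$ and nonpositive for $y'=\frac\pi2$. By the Poincaré–Miranda theorem it has a zero, a contradiction.

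Thus $S_1+S_2-S_3<W$, and
$$S_1+S_2+S_3=3(S_1+S_2-S_3)+2(2S_3-S_1-S_2)<3W+4h.$$
Adding $W$ proves the lemma. ∎

## 3. Zero-free regions and the explicit bounds

We need an annulus form of Carathéodory's inequality. The *torus over* $v$ is the set where $|x_j|=e^{v_j}$ for all $j$.

**Lemma 8.** (a) Let $g=\sum g_\alpha x^\alpha$ be holomorphic near the tori over the segment $[-v,v]$, with $\operatorname{Re}g\le U$ on these tori. Then
$$|g_\alpha|\sinh|\alpha\cdot v|\le U-\operatorname{Re}g_0.$$

(b) Let $G$ be holomorphic near the annulus $|\log|z||\le d$, where $d\ge1$, with $\operatorname{Re}G\le U$ on it. Let $\mu$ be the common mean of $\operatorname{Re}G$ on its concentric circles. If $\varepsilon>0$ and $s=|\log|z||\le d-\varepsilon$, then
$$|\operatorname{Re}G(z)-\mu|+|zG'(z)|\le C_\varepsilon(U-\mu)e^{s-d}.$$

*Proof.* Put $X=e^{\alpha\cdot v}$, where we may assume $\alpha\cdot v\ne0$. On the tori over $\pm v$, the Fourier coefficients of the nonnegative function $U-\operatorname{Re}g$ are bounded by its mean. Therefore
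$$|g_\alpha X^{\pm1}+\overline{g_{-\alpha}}X^{\mp1}|\le2(U-\operatorname{Re}g_0).$$
Eliminating $g_{-\alpha}$ gives $|g_\alpha|\,|X^2-X^{-2}|\le2(U-\operatorname{Re}g_0)(X+X^{-1})$, which is (a). By (a), the left side in (b) is at most $2(U-\mu)\sum_{r\ge1}(1+r)e^{rs}/\sinh(rd)$, and (b) follows. ∎

### Normalization

Put $m=t-k$ and $K=m\log4$. Suppose that a compact convex set $V=-V$ is disjoint from $\operatorname{Amoeba}(f)$. The amoeba is closed, so it also misses a convex open neighbourhood of $V$. Over that neighbourhood $f=x^\nu e^g$, with $g=\sum g_\alpha x^\alpha$ holomorphic. Here $\nu\in\mathbb Z^n$ is the vector of winding numbers of $f$, the *order* of [FPT].

Divide $f$ by $x^\nu$ and by a positive constant, so that
$$f=e^g,\qquad\operatorname{Re}g_0=0.$$
This changes neither the amoeba nor $\operatorname{Trop}(f)$. Set $c_b=0$ for $b\notin A$. We do not assume that $0\in A$.

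For $v\in V$ we have $M(f_v)=1$. Lemmas 7 and 5(a) give
$$1\le\max_{\mathbb T^n}|f_v|\le\sum_a|c_a|e^{a\cdot v}\le4m\,h(f_v)\le m2^{m+1}\le e^K.\tag{4}$$
Combining (4) with Lemma 5(b) and with Lemma 8(a), we get
$$\big\|\log|f_v|\big\|_2\le Cm,\qquad |g_\alpha|\sinh|\alpha\cdot v|\le K\qquad(v\in V).\tag{5}$$
Comparing coefficients in $x_j\partial_jf=f\cdot x_j\partial_jg$ gives the vector identity
$$c_b\,b=\sum_{a\in A}c_a\,g_{b-a}\,(b-a)\qquad(b\in\mathbb Z^n).\tag{6}$$

### Proof of Theorem 2

Replacing $f$ by $f_v$, assume $v=0$. Suppose $V=[-Re_j,Re_j]$ misses the amoeba, where $R>0$, and normalize as above. Some $b$ with $|c_b|=h(f)$ has $b_j\ne0$.

The function $y/\sinh(Ry)$ decreases for $y>0$, so (5) gives $|\alpha_jg_\alpha|\le K/\sinh R$ for all $\alpha$. By (4), $\sum_{a\ne b}|c_a|\le(4m-1)|c_b|$. The $j$-th coordinate of (6) now gives
$$1\le|b_j|\le\frac{(4m-1)K}{\sinh R}.$$
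Hence $e^R\le1+2(4m-1)K<12m^2$. So the segment with $R=\log(12m^2)$ meets the amoeba. ∎

### Proof of Theorem 3

Assume that the tropical point is $0$, and that $F$ has no zero in the tube $|\operatorname{Re}z|<R'$. Let $0<R<R'$.

We use Bohr's standard lift to a torus. A basis of the group generated by $\Lambda$ gives a linear map $\pi:\mathbb R^r\to\mathbb R^n$, injective on $\mathbb Z^r$, and a set $A\subset\mathbb Z^r$ with $\pi(A)=\Lambda$. Then $F(z)=f(e^{\pi^{\mathsf T}z})$ for a Laurent polynomial $f$ with support $A$. Moreover, $m:=\operatorname{null}(A)+1\le t-k$.

By Kronecker's theorem, $\{e^{i\pi^{\mathsf T}y}:y\in\mathbb R^n\}$ is dense in $\mathbb T^r$. So for each $x\in\mathbb T^r$, the function $z\mapsto f(xe^{\pi^{\mathsf T}z})$ is a locally uniform limit of imaginary translates of $F$. It is not identically zero, because its frequencies are distinct. By Hurwitz's theorem it has no zero in the tube.

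Thus $V=\pi^{\mathsf T}\{u\in\mathbb R^n:|u|\le R\}$ misses $\operatorname{Amoeba}(f)$, and we may normalize. For $\alpha\neq0$, (5) gives $|g_\alpha|\le K/\sinh(R|\pi\alpha|)$. Every nonzero difference $b-a$ of points of $A$ has $|\pi(b-a)|\ge\delta$. Applying $\pi$ to (6), we obtain
$$|\pi b|\le\frac{(4m-1)K\delta}{\sinh(R\delta)}\qquad\text{whenever }|c_b|=h(f).$$
There are at least two such $b$, so one of them has $|\pi b|\ge\delta/2$. Hence $e^{R\delta}\le1+4(4m-1)K<23m^2$. Let $R\uparrow R'$. ∎

## 4. Proof of Theorem 1

The lower bound is from [AKNR]. Theorem 2 bounds $\rho(t,k)$ for each fixed $m=t-k$. It therefore suffices to rule out the following situation:

> There are $\tau>0$ and a sequence of polynomials $f$ with $m\to\infty$, such that $0\in\operatorname{Trop}(f)$ and the closed ball $V$ of radius $R=\log m+\tau$ about $0$ misses $\operatorname{Amoeba}(f)$.

The dimension $n$ may vary along the sequence. Normalize each $f$ as in §3, and take $m$ large throughout. Put $h=h(f)$ and
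$$\Phi(v)=\log\max_{\mathbb T^n}|f_v|.$$
On $V$ we have $0\le\Phi(v)\le K$ and $\log|c_a|+a\cdot v\le\Phi(v)$.

Fix an affine basis $B\subset A$. Let $Y=A\setminus B$, so that $|Y|=m-1$. For each coordinate $j$, put
$$Y_j=\{a\in Y:\ \log|c_a|+R|a_j|>\Phi(0)+m^{1/3}\},\qquad N_j=|Y_j|+1\le m.$$

Steps 1–3 show that $f$ is close in $L^2$ to a polynomial with boundedly many terms. Step 4 deduces that $|g_{e_j}|+|g_{-e_j}|\ge1-o(1)$ for some $j$. Step 5 bounds the same quantity by roughly $me^{-R}=e^{-\tau}$.

### Step 1. The sets $Y_j$ have bounded overlap

We claim that
$$\sum_j|Y_j|\le63m.\tag{7}$$

Let $v,v'$ have norm at most $R/4$ and differ only in coordinate $j$. Take a point of the torus over $v'$ where $|f|$ is maximal. Let $G(z)$ be the value of $g$ when the $j$-th coordinate of this point is multiplied by $z$.

Apply Lemma 8(b) with $d=3R/4$ and $U=K$. One circle of this annulus lies over $v$, so $\mu\le\Phi(v)$. With $\theta=Cm^{-3/4}\le1$, we get
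$$\Phi(v')=\operatorname{Re}G(1)\le(1-\theta)\mu+\theta K\le\Phi(v)+Cm^{1/4}.$$

Suppose that $a\in Y_j$ for all $j$ in a set $I$ of $64$ coordinates. Put $v=\frac R{32}\sum_{j\in I}\operatorname{sgn}(a_j)e_j$, so that $|v|\le R/4$. Changing one coordinate at a time gives $\Phi(v)\le\Phi(0)+Cm^{1/4}$. On the other hand,
$$\Phi(v)\ge\log|c_a|+a\cdot v>\log|c_a|+2\big(\Phi(0)-\log|c_a|+m^{1/3}\big)\ge\Phi(0)+2m^{1/3}.$$
This is impossible for large $m$, which proves (7).

### Step 2. Growth along a coordinate axis

Put $\Delta_j=\max_\pm\Phi(\pm Re_j)-\Phi(0)$. By the maximum principle, $\log|f|\le\Phi(0)+\Delta_j$ over the segment $[-Re_j,Re_j]$. In particular $\Delta_j\ge0$. We claim that
$$\Delta_j\le Cm^{1/3}N_j^{2/3}.\tag{8}$$

Write $\Delta=\Delta_j$ and $N=N_j$. We may assume $\Delta\ge8m^{1/3}$. Choose $v=\pm Re_j$ with $\Phi(v)=\Phi(0)+\Delta$, and put $P=f_v[B\cup Y_j]$. The support of $P$ has nullity $N-1$. On $\mathbb T^n$,
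$$|f_v-P|\le me^{\Phi(0)+m^{1/3}}\le e^{\Phi(0)+\Delta/4}.$$
By (4), $h(f_v)\ge e^{\Phi(0)+\Delta}/(4m)\ge2e^{\Phi(0)+3\Delta/4}$. Hence $h(P)=h(f_v)$.

On the set $\Omega=\{x\in\mathbb T^n:\log|f_v|\le\Delta/4\}$ we therefore have
$$|P|\le2e^{\Phi(0)+\Delta/4}\le e^{-\Delta/2}h(P).$$
Lemma 5(b) gives $\mathbb P(\Omega)\le4e^{-\Delta/(4N)}$.

If $\mathbb P(\Omega)>1/2$, then $\Delta\le CN$, and (8) follows because $N\le m$. Otherwise, (5) and Cauchy–Schwarz give
$$0=\mathbb E\log|f_v|\ge\Delta/8-Cm\,\mathbb P(\Omega)^{1/2}.$$
Thus $\Delta\le Cme^{-\Delta/(8N)}\le Cm(N/\Delta)^2$, which again gives (8).

### Step 3. Concentration of the coefficients

For $x\in\mathbb T^n$, let $\mu_j(x)$ be the average of $\log|f|$ over the $j$-th coordinate. Apply Lemma 8(b) in that coordinate, with $d=R$ and $U=\Phi(0)+\Delta_j$:
$$\big|\log|f|-\mu_j\big|+|x_j\partial_jg|\le C(U-\mu_j)/m.$$
For large $m$ this implies $U-\mu_j\le2(U-\log|f|)$. Therefore
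$$|x_j\partial_jf|\le\frac Cm\,|f|\,\big(\Delta_j+\Phi(0)-\log|f|\big).$$
By (4), $\Phi(0)\le\log(4m\|f\|_2)$. Also $|f|\log(\|f\|_2/|f|)\le\|f\|_2$. So the right side is at most $\frac Cm\big((\Delta_j+\log (4m))|f|+\|f\|_2\big)$. Parseval's identity and (8) yield
$$\sum_aa_j^2|c_a|^2\le C(N_j/m)^{4/3}\|f\|_2^2.\tag{9}$$

Fix $\sigma\in(0,1)$, and take $m$ large in terms of $\sigma$. Call $j$ *heavy* if $N_j>\sigma m$, and *light* otherwise. By (7), there are at most $126/\sigma$ heavy coordinates. Define
$$\Gamma=\{a\in\mathbb Z^n:\ a_j=0\text{ for light }j,\ \ |a_j|\le1/\sigma\text{ for heavy }j\}.$$
Then $|\Gamma|\le C_\sigma$.

Let $T$ consist of the exponents of the $m$ largest coefficients. For each $a\in T$ with a nonzero light coordinate, choose one such coordinate. The chosen coordinates form a set $J$ with $|J|\le m$. By (7),
$$\sum_{j\in J}(N_j/m)^{4/3}\le\sigma^{1/3}\sum_{j\in J}N_j/m\le64\sigma^{1/3}.$$
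Every $a\in T\setminus\Gamma$ satisfies $\sum_{j\in J}a_j^2+\sigma^2\sum_{j\text{ heavy}}a_j^2\ge1$. Hence (9) gives
$$\sum_{a\in T\setminus\Gamma}|c_a|^2\le C\sigma^{1/3}\|f\|_2^2.$$

By Cauchy–Schwarz, $S=\sum_{a\in T}|c_a|\le(C_\sigma+C\sigma^{1/6}\sqrt m)\|f\|_2$. The coefficients outside $T$ have modulus at most $S/m$. By Lemma 7 their moduli sum to at most $4S$, so their squared moduli sum to at most $4S^2/m$. For large $m$ we conclude that
$$\sum_{a\notin\Gamma}|c_a|^2\le C\sigma^{1/3}\|f\|_2^2.$$

Using this for one fixed, sufficiently small $\sigma$ gives $\|f\|_2^2\le2|\Gamma|h^2\le Ch^2$. Thus, for every $\sigma\in(0,1)$ and all $m$ large in terms of $\sigma$,
$$|\Gamma|\le C_\sigma,\qquad\sum_{a\notin\Gamma}|c_a|^2\le C\sigma^{1/3}h^2.\tag{10}$$

### Step 4. A three-term recurrence

Since $0\in\operatorname{Trop}(f)$, some $a^*\ne0$ has $|c_{a^*}|=h$. Relabel the coordinates so that $a^*_1\ne0$. We claim that, uniformly in $b\in\mathbb Z^n$,
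$$b_1c_b=g_{e_1}c_{b-e_1}-g_{-e_1}c_{b+e_1}+o(h).\tag{11}$$

Take the first coordinate of (6). Every nonzero term not displayed in (11) has $|b-a|\ge\sqrt2$. For such terms, (5) gives
$$|(b-a)_1\,g_{b-a}|\le\frac{\sqrt2K}{\sinh(\sqrt2R)}\le Cm^{1-\sqrt2}.$$
So those with $a\in\Gamma$ contribute at most $C_\sigma m^{1-\sqrt2}h$.

Lemma 8(b) with $U=K$, together with (5), gives
$$\|x_1\partial_1g\|_2\le C\|K-\mu_1\|_2/m\le C.$$
By Cauchy–Schwarz and (10), the remaining terms, which have $a\notin\Gamma$, contribute at most $C\sigma^{1/6}h$. Letting $m\to\infty$ and then $\sigma\to0$ proves (11).

By (5), $g_{\pm e_1}$ are bounded. Taking $b=a^*$ in (11) shows that $a^*_1$ is bounded too. Pass to a subsequence along which $a^*_1$ is constant, $g_{\pm e_1}\to\gamma_\pm$, and
$$c_{(r,a^*_2,\dots,a^*_n)}/h\to u_r\qquad\text{for every }r\in\mathbb Z.$$
Then $|u_r|\le1=|u_{a^*_1}|$, and
$$ru_r=\gamma_+u_{r-1}-\gamma_-u_{r+1}\qquad(r\in\mathbb Z).$$
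Taking $r=a^*_1$ gives
$$|\gamma_+|+|\gamma_-|\ge1.\tag{12}$$

Moreover, infinitely many $u_r$ are nonzero. Otherwise the recurrence, applied just beyond each end of the support of $(u_r)$, would give $\gamma_+=\gamma_-=0$.

Fix $\varepsilon\in(0,1)$, and write $A_l=\{a\in A:a_1=l\}$. Choose $\lceil1/\varepsilon\rceil$ integers $l$ with $u_l\ne0$. For one of them,
$$\operatorname{null}(A_l)\le|A_l\cap Y|\le\varepsilon m.$$
After passing to a further subsequence, this $l$ is constant. By (4), $h\ge1/(4m)$. So Lemma 5(a) gives, for large $m$,
$$M(f[A_l])\ge2^{-\varepsilon m}\,|u_l|\,h/2\ge e^{-\varepsilon m}.\tag{13}$$

### Step 5. The sharp bound on $g_{\pm e_1}$

Put
$$q_\pm=\operatorname{null}\{a\in A:\pm(a_1-l)\ge0\}-\operatorname{null}(A_l).$$
By (1), $q_++q_-\le m-1$. With $s=R-\varepsilon$, we shall prove that
$$|g_{\pm e_1}|\,e^s\le q_\pm+4\varepsilon m+o(m).\tag{14}$$
Here $\varepsilon$ and $l$ are fixed as $m\to\infty$. By the symmetry $x_1\mapsto1/x_1$, it suffices to treat the plus sign.

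Put
$$F(x)=(e^sx_1)^{-l}f(e^sx_1,x_2,\dots,x_n).$$
Then
$$\log M(F)=-sl=o(m),\qquad\big\|\log|F|\big\|_2\le Cm,\qquad L_F(e_1)=\tfrac12g_{e_1}e^s+o(1).\tag{15}$$
To apply Lemma 6, we remove the negative powers of $x_1$ from $F$ while changing $\log|F|$ only slightly in $L^1$.

Let $D=\lceil m/\sqrt{\log m}\,\rceil$, and define
$$\widetilde F=\frac1{D!}\,\partial_1^D(x_1^DF).$$
This operation multiplies a term of degree $r$ in $x_1$ by $\prod_{j=1}^D(1+r/j)$. The multiplier equals $1$ for $r=0$, is positive for $r>0$, and vanishes for $-D\le r<0$. For $r<-D$, its modulus is $\binom{|r|-1}D\le2^{|r|}$.

Let $P$ be the part of $\widetilde F$ of nonnegative degree in $x_1$. Its support is a translate of $\{a\in A:a_1\ge l\}$, and its part of degree $0$ in $x_1$ is $x_1^{-l}f[A_l]$. By (4), for large $m$ we have on $\mathbb T^n$
$$|\widetilde F-P|\le e^K(2e^{-s})^D\le e^{-\lambda},\qquad\text{where }\lambda=\tfrac12m\sqrt{\log m}.\tag{16}$$

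Next we bound $\widetilde F$ in terms of $F$. Put $\kappa=D/m$, which tends to $0$. For $|z-1|\le\kappa$ and large $m$, we have $|\log z|\le2\kappa$ and $|\log|e^sz||\le R-\varepsilon/2$. The derivative bound of Lemma 8(b), with $d=R$ and $U=K$, therefore gives for $x\in\mathbb T^n$
$$\log|F(zx_1,x_2,\dots,x_n)|\le\log|F(x)|+2\kappa\big(|l|+C_\varepsilon(K-\mu_1(x))\big).$$
Cauchy's estimate on the disc $|z-1|\le\kappa$ yields $|\widetilde F|\le e^\psi|F|$ on $\mathbb T^n$, where
$$\psi=D\log(2/\kappa)+2\kappa\big(|l|+C_\varepsilon(K-\mu_1)\big)\ge0.$$
Since $\mathbb E\mu_1=0$ and $\kappa\to0$, we have $\mathbb E\psi=o(m)$.

Let $Z=\log|P|-\log|F|$. By (16), $|P|\le e^\psi|F|+e^{-\lambda}$. So the positive part of $Z$ satisfies
$$Z^+\le\log2+\psi+(-\log|F|-\lambda)^+\le\log2+\psi+\frac{(\log|F|)^2}\lambda.$$
By (15), $\mathbb EZ^+=o(m)$. Together with (13) and the first assertion of Lemma 6, this gives
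$$-\varepsilon m\le\log M(f[A_l])\le\log M(P)=\mathbb EZ+o(m)\le o(m).$$
Consequently
$$\mathbb E|Z|=2\,\mathbb EZ^+-\mathbb EZ\le\varepsilon m+o(m),\qquad\log\frac{M(P)}{M(f[A_l])}\le\varepsilon m+o(m).$$
Lemma 6 now gives
$$|L_F(e_1)|\le|L_P(e_1)|+\mathbb E|Z|\le\frac{q_++1}2+2\varepsilon m+o(m).$$
By (15), this proves (14).

### Conclusion

Add the two inequalities (14), divide by $m$, and pass to the limit. Since $e^s=me^{\tau-\varepsilon}$, (12) gives
$$e^{\tau-\varepsilon}\le(|\gamma_+|+|\gamma_-|)\,e^{\tau-\varepsilon}\le1+8\varepsilon.$$
For small $\varepsilon$ this contradicts $\tau>0$. Theorem 1 follows. ∎

## References

[AGGR] E. Anthony, S. Grant, P. Gritzmann, J. M. Rojas, *Polynomial-time amoeba neighborhood membership and faster localized solving*, arXiv:1312.6547.

[AKNR] M. Avendaño, R. Kogan, M. Nisse, J. M. Rojas, *Metric estimates and membership complexity for Archimedean amoebae and tropical hypersurfaces*, J. Complexity 46 (2018), 45–65; arXiv:1307.3681.

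[D] P. L. Duren, *Univalent Functions*, Springer, 1983.

[DS] E. Dobrowolski, C. Smyth, *Mahler measures of polynomials that are sums of a bounded number of monomials*, arXiv:1606.04376.

[EPR] A. A. Ergür, G. Paouris, J. M. Rojas, *Tropical varieties for exponential sums*, Math. Ann. (2020), doi:10.1007/s00208-019-01808-5; arXiv:1412.4423.

[F] J. Forsgård, *Tropical approximation of exponential sums and the multivariate Fujiwara bound*, Mosc. Math. J. 20 (2020), 311–321.

[FPT] M. Forsberg, M. Passare, A. Tsikh, *Laurent determinants and arrangements of hyperplane amoebas*, Adv. Math. 151 (2000), 45–70.
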